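\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\rk}{{\rm rank}\,}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\gf}{\mathfrak{g}}
\def\NN{{\mathbb N}}
\def\KK{{\mathbb K}}
\def\St{{\mathbb S}}

\begin{document}
\title[The extension problem for rational modules]{The Extension Problem for Rational Modules Has No Borel Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of characterizing the coalgebras $C$ whose rational modules are closed under extensions among all $C^*$-modules. Over any field, we attach to each set $Z$ of finite binary strings a pointed coalgebra of countable dimension which has this property exactly when $Z$ contains no infinite chain. Over a countable field, the coalgebras with the property therefore form a set which is not Borel, and not even analytic. So no countable combination of finiteness conditions characterizes them. In the positive direction, we give a purely topological sufficient condition, and we prove that it is also necessary whenever the almost connected subcoalgebras of $C$ have noetherian duals.
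\end{abstract}

\maketitle

\section*{Introduction and Preliminaries}

The right comodules over a coalgebra $C$ can be identified with the rational left modules over the dual algebra $C^*$. Inside the category of all $C^*$-modules they are stable under submodules, quotients and direct sums, but not always under extensions. When they are stable under extensions too, they form a localizing subcategory, and $C$ is said to have a \emph{left torsion Rat functor}. The problem of describing these coalgebras has been studied since the work of Radford \cite{Rad} and of Heyneman and Radford \cite{HR}. In \cite{I1} it is singled out as one of the main problems of coalgebra theory.

The partial answers which have been found are finiteness conditions. Right semiperfect coalgebras have a left torsion Rat functor \cite{L}. So do the left $\Ff$-Noetherian ones, that is, those for which every open left ideal of $C^*$ is finitely generated \cite{Rad}. The converse of the last statement holds when $C$ is \emph{almost connected}, meaning that its coradical is finite dimensional \cite{HR,CNO}; see \cite{Cu} for another case, and \cite{P} for higher $\Ext$ groups over conilpotent coalgebras. Cuadra, N\u ast\u asescu and Van Oystaeyen \cite{CNO} asked whether this converse always holds, and Teply and Torrecillas \cite{TT} showed that it does not.

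Iovanov \cite[Theorem 3.7]{I1} then proved that $C$ has a left torsion Rat functor if and only if products of open ideals of $C^*$ are open and $\Ext^1_{C^*}(C_0,C)=0$. The first condition says that the finite dimensional rational modules are closed under extensions; following \cite{I2}, we then call $C$ \emph{directly coreflexive}. The second condition is computed in the category of all $C^*$-modules, and is hard to read off from $C$. It is asked in \cite{I1,I2} whether it can be dropped, and \cite{I2} gives combinatorial conditions on path and monomial coalgebras under which it can. What one would like in general is to replace it by a condition on $C$ itself.

We show that no finiteness condition can do this. Let $\St$ be the set of finite binary strings, partially ordered by extension. Our main result is the following construction (Theorem \ref{t.main}).

\vspace{.3cm}

{\bf Theorem A.} \emph{Over any field there is a pointed coalgebra $C_\St$ of countable dimension, with a family of subcoalgebras $C_Z$ indexed by the subsets $Z\subseteq\St$, such that:\\
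-every $C_Z$ is directly coreflexive and has a right torsion Rat functor;\\
-$C_Z$ has a left torsion Rat functor if and only if $Z$ contains no infinite chain.}

\vspace{.3cm}

A single infinite chain already answers Questions 1 and 2 of \cite{I1} in the negative. The full family shows much more, since deciding whether $Z$ contains an infinite chain is as hard as deciding whether a tree has an infinite branch. Over a countable field, the coalgebra structures on a vector space with a fixed countable basis form a Polish space. In this space any condition built from finite pieces of the coalgebra by negations and countable conjunctions defines a Borel set. We obtain (Theorem \ref{t.borel}):

\vspace{.3cm}

{\bf Theorem B.} \emph{Over a countable field, the coalgebras of countable dimension with a left torsion Rat functor do not form a Borel set, or even an analytic set. No analytic condition characterizes them even among pointed, directly coreflexive coalgebras.}

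\vspace{.3cm}

Thus the criterion proposed in \cite{CNO} cannot be repaired by any other countable list of finiteness conditions, even if these may assert the existence of countably many elements of $C^*$. By contrast, direct coreflexivity is a Borel condition over a finite field (Proposition \ref{p.width}), so there the whole difficulty lies in the homological condition.

We also locate the source of the difficulty: it can only come from almost connected subcoalgebras with non-noetherian duals. In their absence the problem has a purely topological solution (Theorem \ref{t.top}). Recall that local finiteness is necessary for having a torsion Rat functor \cite[Proposition 1.3]{I1}.

\vspace{.3cm}

{\bf Theorem C.} \emph{A locally finite coalgebra $C$ has a left torsion Rat functor provided that $D^\perp W^\perp=(D\wedge W)^\perp$ for every almost connected subcoalgebra $D$ and every finite dimensional subcoalgebra $W$. The converse holds if $D^*$ is left noetherian for all such $D$.}

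\vspace{.3cm}

The algebras $C_Z^*$ are triangular matrix algebras, a type of construction studied in \cite{I3}. Their entries come from a Cantor set of graded Lie algebras, modelled on P.~Hall's centre-by-metabelian groups \cite{H}. An infinite chain in $Z$ selects one of these Lie algebras, and the degree valuation of its enveloping algebra yields a non-rational extension. When there is no infinite chain, a diagonal argument in the style of Chase's lemma \cite{Ch} shows that no such extension exists.

\vspace{.5cm}

{\bf Basic properties and notations.}
We work over a field $\KK$, and $\NN=\{0,1,2,\dots\}$. We refer to \cite{DNR} for coalgebras and to \cite{G} for pseudocompact algebras and modules, which here are inverse limits of finite dimensional ones. The algebra $A=C^*$ is pseudocompact in the finite topology, and every pseudocompact algebra is the dual of its coalgebra of continuous functionals. The closed ideals of $A$ are the $D^\perp$ with $D$ a subcoalgebra, the open ones correspond to finite dimensional $D$, and the Jacobson radical is $J=C_0^\perp$. An $A$-module is rational if and only if each of its elements has an open annihilator. Rational modules are given the discrete topology.

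Products of subspaces always consist of \emph{finite} sums of products. The closure of $D^\perp W^\perp$ is $(D\wedge W)^\perp$, where $D\wedge W=\Delta^{-1}(D\otimes C+C\otimes W)$. The coalgebra $C$ is \emph{locally finite} if $V\wedge W$ is finite dimensional for all finite dimensional subcoalgebras $V,W$.

Continuous linear maps between pseudocompact spaces have closed images, and closed subspaces of finite codimension are open. We use two consequences for a pseudocompact $A$-module $M$.

(P1) If $M$ is finitely generated, every homomorphism $f$ from $M$ to a rational module is continuous. Indeed, if $M=\sum_{i=1}^n Am_i$ and the open ideal $I$ kills all $f(m_i)$, then $\ker f$ contains the open submodule $\sum_i Im_i$.

(P2) If $M/\overline{JM}$ is finite dimensional, then $M$ is finitely generated. Indeed, lifts of a basis generate a closed submodule, and the quotient by it is zero because it has no simple discrete quotient.

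\section{Rational extensions and almost connected subcoalgebras}

We first restate the problem as one of automatic continuity; compare \cite[Section 3]{I1}. Both lemmas below have right-handed versions, with the same proofs.

\begin{lemma}\label{l.cont}
The coalgebra $C$ has a left torsion Rat functor if and only if, for every open two-sided ideal $I$ of $A=C^*$, every left $A$-module homomorphism from $I$ to a rational module is continuous.
\end{lemma}
\begin{proof}
Let $f:I\rightarrow N$ be such a homomorphism. Then $A/\ker f$ is an extension of the rational module $A/I$ by the rational module $f(I)$. If it is rational, then $\ker f$ is open, being the annihilator of the class of $1$.

Conversely, let $N\subseteq P$ be modules with $N$ and $P/N$ rational, and let $p\in P$. There is an open ideal $I$ with $Ip\subseteq N$. If the map $I\rightarrow N$, $a\mapsto ap$, is continuous, then $p$ has an open annihilator.
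\end{proof}

\begin{lemma}\label{l.support}
Let $(e_\lambda)$ be a family of orthogonal idempotents of $A$ such that each open ideal contains all but finitely many of them. For a finite set $F$ of indices, let $K_F$ be the closed ideal generated by the $e_\lambda$ with $\lambda\notin F$. If $f:M\rightarrow N$ is any homomorphism from a pseudocompact module to a rational module, then $f(K_FM)=0$ for some finite $F$.
\end{lemma}
\begin{proof}
Suppose there are distinct indices $\lambda_1,\lambda_2,\dots$ and elements $m_j\in e_{\lambda_j}M$ with $f(m_j)\neq0$. Since $M$ is pseudocompact, $m_j\rightarrow 0$ and $m=\sum_jm_j$ converges. Then $e_{\lambda_j}f(m)=f(m_j)\neq 0$ for all $j$, which is impossible because $f(m)$ is killed by an open ideal. Hence $e_\lambda f(M)=0$ for all $\lambda$ outside a finite set $F$. The annihilator of the rational module $f(M)$ is a closed ideal, so it contains $K_F$.
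\end{proof}

Let $(C_\lambda)$ be the simple subcoalgebras of $C$. Decompose $C$ as the direct sum of injective hulls of the left comodules $C_\lambda$. Restricting the counit to the summands gives idempotents $e_\lambda$ as in Lemma \ref{l.support}, which lift the identity elements of the factors of $A/J=\prod_\lambda C_\lambda^*$. An idempotent in a Jacobson radical is zero, so $e_\lambda$ vanishes on a subcoalgebra $D$ if and only if $C_\lambda\not\subseteq D$. Therefore $C_F=K_F^\perp$ is the largest subcoalgebra with coradical $\bigoplus_{\lambda\in F}C_\lambda$.

\begin{theorem}\label{t.top}
Let $C$ be locally finite, and consider the following assertions.\\
(i) $D^\perp W^\perp=(D\wedge W)^\perp$ for every almost connected subcoalgebra $D$ and every finite dimensional subcoalgebra $W$.\\
(ii) The same holds for the subcoalgebras $D=C_F$, with $F$ finite.\\
(iii) $C$ has a left torsion Rat functor.\\
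Then (i)$\Rightarrow$(ii)$\Rightarrow$(iii). If every almost connected subcoalgebra of $C$ has a left noetherian dual, the three assertions are equivalent.
\end{theorem}
\begin{proof}
The equality in (i) says precisely that $D^\perp W^\perp$ is closed, and (i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii) Let $I=W^\perp$ be an open ideal and $f:I\rightarrow N$ a homomorphism to a rational module. By Lemma \ref{l.support}, $f$ factors through $M=I/K_FI$ for some finite $F$, and by (ii) this module is pseudocompact. We have $J+K_F=V^\perp$, where $V=C_0\cap C_F$ is finite dimensional. So
$$M/\overline{JM}\cong I/\overline{V^\perp I}=W^\perp/(V\wedge W)^\perp$$
is finite dimensional, by local finiteness. By (P2) and (P1), $f$ is continuous, and Lemma \ref{l.cont} applies.

(iii)$\Rightarrow$(i) Let $D^*$ be left noetherian. We recall why $D$ is then an injective cogenerator for \emph{all} left $D^*$-modules (see also \cite{NT}). Every left ideal $\mathfrak a$ of $D^*$ is finitely generated, hence closed, so every homomorphism $\mathfrak a\rightarrow D$ is continuous by (P1). Continuous homomorphisms from a pseudocompact module to $D$ correspond to continuous linear functionals, and these extend from $\mathfrak a$ to $D^*$. Thus $D$ is injective by Baer's criterion. Maximal left ideals of $D^*$ are closed, so all simple modules are rational and embed in $D$.

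Now put $K=D^\perp$ and $I=W^\perp$, and suppose there is $y\in\overline{KI}\setminus KI$. Since $I/KI$ is a $D^*$-module, there is a homomorphism $f:I\rightarrow D$ with $f(KI)=0$ and $f(y)\neq0$. It is not continuous, which contradicts Lemma \ref{l.cont}.
\end{proof}

\begin{remark}
Condition (i) contains two classical criteria. If $W^\perp=\sum_{i=1}^nAy_i$, then $D^\perp W^\perp=\sum_iD^\perp y_i$ is closed; this is the $\Ff$-Noetherian case. If $C$ is locally finite and its indecomposable injective comodules have finite Loewy length, then every almost connected subcoalgebra is finite dimensional. In that case (i) reduces to direct coreflexivity, as in \cite[Section 4]{I1}.
\end{remark}

\section{A family of graded domains}

For a sequence $\gamma\in\{0,1\}^\NN$, let $\gf_\gamma$ have the basis $x,\,u_i,\,v_i^0,\,v_i^1,\,z_i$ $(i\in\NN)$, with the alternating bracket given by
$$[x,u_i]=u_{i+1},\qquad [x,v_i^\epsilon]=v_{i+1}^\epsilon,\qquad
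[u_i,v_j^\epsilon]=\begin{cases}(-1)^iz_{i+j}&\text{if }\gamma(i+j)=\epsilon,\\ 0&\text{otherwise.}\end{cases}$$
All remaining brackets of basis vectors are zero. The span of the $u_i,v_i^\epsilon,z_i$ is a Lie algebra, since its brackets are central. Moreover ${\rm ad}\,x$ is a derivation of it, because $[u_{i+1},v_j^\epsilon]+[u_i,v_{j+1}^\epsilon]=0$. So $\gf_\gamma$ is a Lie algebra.

We grade it by $\deg x=1$, $\deg u_i=\deg v_i^\epsilon=i+1$ and $\deg z_i=i+2$. It is generated in degree $1$, and it has dimension $4$ in each positive degree.

Let $R_\gamma=U(\gf_\gamma)$. By the Poincar\'e--Birkhoff--Witt theorem this is a graded domain with Hilbert series $\prod_{m\geq1}(1-q^m)^{-4}$. Let $H(d)$ be the dimension of its part of degree $\leq d$, which does not depend on $\gamma$. The series converges for $|q|<1$, so $H$ does not grow exponentially. Consequently,
\begin{equation}\label{e.growth}
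\liminf_{d\rightarrow\infty}\frac{H(d)}{H(d-m)}=1\qquad\text{for every }m\geq1.
\end{equation}

Let $B=\KK\langle\!\langle x,u,v^0,v^1\rangle\!\rangle$ be the algebra of noncommutative formal power series. It is pseudocompact, and the ideals $B_{\geq n}$ of series of order at least $n$ form a basis of neighbourhoods of $0$. Sending the variables to $x,u_0,v_0^0,v_0^1$ gives a surjection of $B$ onto the completion $\widehat R_\gamma=\prod_m(R_\gamma)_m$. We consider the finite dimensional left $B$-modules
$$V(\gamma,d)=R_\gamma/(R_\gamma)_{>d},\qquad \dim V(\gamma,d)=H(d),$$
and the elements
$$w_n^\epsilon=[u,({\rm ad}\,x)^n(v^\epsilon)]\in B,\qquad n\in\NN,\ \epsilon\in\{0,1\}.$$
The element $w_n^\epsilon$ is homogeneous of degree $n+2$. Its image in $R_\gamma$ is $z_n$ if $\gamma(n)=\epsilon$, and is $0$ otherwise.

\begin{lemma}\label{l.trunc}
(i) Up to isomorphism, the $B$-module $V(\gamma,d)$ depends only on the values $\gamma(n)$ with $n\leq d-2$.\\
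(ii) If $m\leq d$ and $b\in B$ has nonzero image in $V(\gamma,m)$, then $bV(\gamma,d)$ has codimension at most $H(d)-H(d-m)$ in $V(\gamma,d)$.
\end{lemma}
\begin{proof}
(i) These values determine the Lie algebra $\gf_\gamma/(\gf_\gamma)_{>d}$ together with its generators, and $V(\gamma,d)$ is the truncation in degree $d$ of its enveloping algebra.

(ii) The image of $b$ in $\widehat R_\gamma$ has a lowest term of degree at most $m$. Let $0\neq r\in(R_\gamma)_{\leq d-m}$. As $R_\gamma$ is a domain, the lowest term of $br$ is the product of the lowest terms, and it has degree at most $d$. So $br\neq0$ in $V(\gamma,d)$, and $\dim bV(\gamma,d)\geq H(d-m)$.
\end{proof}

The next lemma is our source of discontinuous homomorphisms.

\begin{lemma}\label{l.dvr}
For each $\gamma$ there are a $\KK$-algebra $O$, an algebra map $B\rightarrow O$ and a left $O$-module $\Omega$ with the following properties.\\
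(i) Each $V(\gamma,d)$ embeds, as a $B$-module, in a left $O$-module $O_d$.\\
(ii) $\Omega$ is an injective cogenerator for left $O$-modules.\\
(iii) $\Omega$ is rational as a $B$-module.
\end{lemma}
\begin{proof}
Write $R=R_\gamma$. We begin with Jategaonkar's well known argument. Let $a,b\in R$ be nonzero and homogeneous, of degree at most $m$. If $aR\cap bR=0$, then $H(d)\geq 2H(d-m)$ for all $d\geq m$, contradicting (\ref{e.growth}). The same applies to $Ra\cap Rb$. So the nonzero homogeneous elements of $R$ form an Ore set. The resulting graded quotient ring is a skew Laurent polynomial ring $E[t,t^{-1};\sigma]$, where $E$ is the division ring of fractions of degree $0$ and $t=x$ (see \cite{NV}). In it, $R_m\subseteq Et^m$.

Let $O=E[[t;\sigma]]$. It contains $\widehat R_\gamma$, so it receives an algebra map from $B$, which takes $B_{\geq n}$ into $t^nO$. The module $V(\gamma,d)$ embeds in $O_d=O/t^{d+1}O$.

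The ring $O$ is a domain whose nonzero left ideals are the $Ot^n=t^nO$. The left module $\Omega=E((t;\sigma))/tO$ is divisible, hence injective. It contains the only simple $O$-module $O/tO$, so it is a cogenerator. Finally, each element of $\Omega$ is killed by some $t^nO$, and therefore by $B_{\geq n}$.
\end{proof}

\section{Rational quotients and infinite chains}

We fix integers $m_\ell,d_\ell,\rho_\ell$ $(\ell\in\NN)$ by recursion, starting with $m_0=1$. Given $m_\ell$, use (\ref{e.growth}) to choose $d_\ell\geq m_\ell$ such that
\begin{equation}\label{e.rho}
\rho_\ell:=H(d_\ell)-H(d_\ell-m_\ell)\ \leq\ \frac{H(d_\ell)}{\ell+1},
\end{equation}
and put $m_{\ell+1}=d_\ell+2$. Then $\rho_\ell\geq1$, and the sequences $(m_\ell)$ and $(d_\ell)$ are strictly increasing.

A string $s\in\St$ of length $|s|=\ell$ has entries $s(0),\dots,s(\ell-1)$. Define $\gamma_s\in\{0,1\}^\NN$ by $\gamma_s(d_i)=s(i)$ for $i<\ell$, with all other values $0$. Define $\gamma_\alpha$ in the same way for an infinite binary sequence $\alpha$, and write $\alpha|\ell$ for the initial segment of $\alpha$ of length $\ell$. Put
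$$V_s=V(\gamma_s,d_{|s|}).$$
By Lemma \ref{l.trunc}(i),
\begin{equation}\label{e.limit}
V_{\alpha|\ell}\cong V(\gamma_\alpha,d_\ell)\qquad\text{for all }\alpha\text{ and }\ell.
\end{equation}

For $Z\subseteq\St$ define
$$G_Z=\prod_{s\in Z}\End_\KK(V_s),\qquad
G_Z^0=\Big\{g\in G_Z\ \Big|\ \sup_{s\in Z}\frac{\rk g_s}{\rho_{|s|}}<\infty\Big\}.$$
The algebra $B$ acts on $G_Z$ by composition on the left, and $G_Z^0$ is a submodule. It contains all families of finite support, so it is dense in $G_Z$.

\begin{lemma}\label{l.div}
Suppose that $b\in B$ has nonzero image in $V(\gamma_s,m_{|s|})$ for all but finitely many $s\in Z$. Then $G_Z=bG_Z+G_Z^0$.
\end{lemma}
\begin{proof}
Let $g\in G_Z$, and let $\pi_s$ be a linear projection of $V_s$ onto $bV_s$. Then $\pi_sg_s=bg_s'$ for some $g_s'\in\End_\KK(V_s)$. By Lemma \ref{l.trunc}(ii), $g_s-\pi_sg_s$ has rank at most $\rho_{|s|}$ for all but finitely many $s$. Hence $g-bg'\in G_Z^0$.
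\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{p.chain}
There is a nonzero $B$-module homomorphism from $G_Z/G_Z^0$ to a rational $B$-module if and only if $Z$ contains an infinite chain.
\end{proposition}
\begin{proof}
\emph{Suppose that $Z$ contains an infinite chain.} Then there is an infinite sequence $\alpha$ for which $L=\{\ell\in\NN\mid\alpha|\ell\in Z\}$ is infinite. Apply Lemma \ref{l.dvr} to $\gamma_\alpha$. By (\ref{e.limit}) there are $B$-linear embeddings $\iota_\ell:V_{\alpha|\ell}\rightarrow O_{d_\ell}$. Consider
$$\Phi=\prod_{\ell\in L}\Hom_\KK(V_{\alpha|\ell},O_{d_\ell}),\qquad
\Phi^0=\Big\{\phi\in\Phi\ \Big|\ \sup_{\ell\in L}\frac{\rk\phi_\ell}{\rho_\ell}<\infty\Big\},$$
where ranks are taken over $\KK$. The ring $O$ acts on $\Phi$ by composition on the left. Its elements act $\KK$-linearly, so they do not increase ranks, and $\Phi^0$ is an $O$-submodule.

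The map $G_Z\rightarrow\Phi$, $g\mapsto(\iota_\ell\, g_{\alpha|\ell})_{\ell\in L}$, is $B$-linear and takes $G_Z^0$ into $\Phi^0$. It takes the family of identity maps to $\iota=(\iota_\ell)$. By (\ref{e.rho}), $\rk\iota_\ell=H(d_\ell)\geq(\ell+1)\rho_\ell$, so $\iota\notin\Phi^0$. Hence some $O$-linear map $\Phi/\Phi^0\rightarrow\Omega$ does not vanish on the class of $\iota$. The composite $G_Z/G_Z^0\rightarrow\Phi/\Phi^0\rightarrow\Omega$ is the required homomorphism.

\emph{Suppose now that $Z$ contains no infinite chain.} Let $f:G_Z\rightarrow N$ be a homomorphism to a rational $B$-module with $f(G_Z^0)=0$, and assume that $f\neq0$.

For a string $p$, let $G[p]$ be the submodule of $G_Z$ formed by the families supported on strings which extend $p$, including $p$ itself. It is the direct sum of $G[p0]$, $G[p1]$ and a submodule of $G_Z^0$. So if $f(G[p])\neq0$, then $f(G[p0])\neq0$ or $f(G[p1])\neq0$. Starting from the empty string, we find an infinite sequence $\alpha$ such that
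$$f(G[\alpha|\ell])\neq0\qquad\text{for all }\ell.$$
As $Z$ has no infinite chain, there is $\ell_0$ such that $\alpha|\ell\notin Z$ for all $\ell\geq\ell_0$. Define elements of $B$ by
$$w_i=w_{d_i}^{\,1-\alpha(i)},\qquad y_\ell=\sum_{i\geq\ell}w_i.$$
The series converge, and $y_\ell\rightarrow0$ as $\ell\rightarrow\infty$. For $i<|s|$, the image of $w_i$ in $R_{\gamma_s}$ is $0$ if $s(i)=\alpha(i)$, and is $z_{d_i}$ otherwise. In particular,
\begin{equation}\label{e.kill}
w_i\,G[\alpha|\ell]=0\qquad\text{for }i<\ell.
\end{equation}

Let $\ell\geq\ell_0$, and let $s\in Z$ extend $\alpha|\ell$. Then $s$ is not an initial segment of $\alpha$, so there is a least $i$ with $s(i)\neq\alpha(i)$, and $\ell\leq i<|s|$. The image of $y_\ell$ in $\widehat R_{\gamma_s}$ has lowest term $z_{d_i}$, whose degree is $d_i+2\leq m_{|s|}$. Lemma \ref{l.div}, applied to the set of all such $s$, gives $G[\alpha|\ell]\subseteq y_\ell G[\alpha|\ell]+G_Z^0$. Therefore
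$$y_\ell f(G[\alpha|\ell])=f(G[\alpha|\ell])\neq0\qquad\text{for all }\ell\geq\ell_0.$$
Since $N$ is rational and $y_\ell\rightarrow0$, we can choose inductively integers $\ell_0<\ell_1<\ell_2<\cdots$ and elements $g^{(j)}\in G[\alpha|\ell_j]$, $j\geq0$, such that
\begin{equation}\label{e.hump}
y_{\ell_j}f(g^{(j)})\neq0,\qquad y_\ell f(g^{(j)})=0\quad\text{for all }\ell\geq\ell_{j+1}.
\end{equation}
A given string extends only finitely many of the $\alpha|\ell_j$, so $g=\sum_jg^{(j)}$ is a well defined element of $G_Z$. Put
$$c_j=y_{\ell_j}-y_{\ell_{j+1}}=\sum_{\ell_j\leq i<\ell_{j+1}}w_i.$$
The tail $\sum_{k>j}g^{(k)}$ lies in $G[\alpha|\ell_{j+1}]$, so $c_j$ kills it by (\ref{e.kill}). Thus $c_jg$ is the finite sum $\sum_{k\leq j}c_jg^{(k)}$, and (\ref{e.hump}) gives
$$c_jf(g)=\sum_{k\leq j}c_jf(g^{(k)})=y_{\ell_j}f(g^{(j)})\neq0\qquad\text{for every }j.$$
But $c_j\rightarrow0$ and $f(g)$ has an open annihilator. This contradiction shows that $f=0$.
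\end{proof}

\section{The coalgebras $C_Z$}

For $Z\subseteq\St$, put
$$S_Z=\prod_{s\in Z}\KK,\qquad X_Z=\prod_{s\in Z}\Hom_\KK(\KK^{\rho_{|s|}},V_s),\qquad Y_Z=\prod_{s\in Z}\Hom_\KK(V_s,\KK^{\rho_{|s|}}).$$
Then $X_Z$ is a $(B,S_Z)$-bimodule and $Y_Z$ is a left $S_Z$-module. Componentwise composition gives a $B$-linear and $S_Z$-balanced map $X_Z\times Y_Z\rightarrow G_Z$. A linear map has rank at most $r\rho$ exactly when it is a sum of $r$ maps which factor through $\KK^\rho$. Hence
\begin{equation}\label{e.XY}
X_ZY_Z=G_Z^0.
\end{equation}
We form the algebra of triangular matrices
$$A_Z=\begin{pmatrix}B&X_Z&G_Z\\0&S_Z&Y_Z\\0&0&\KK\end{pmatrix},$$
and identify each entry with the corresponding subspace of $A_Z$.

Let $F\subseteq Z$ be finite, and let $n>d_{|s|}$ for all $s\in F$. Consider the matrices whose $B$-entry is in $B_{\geq n}$, whose $\KK$-entry is $0$, and whose other entries have zero components at each $s\in F$. They form a two-sided ideal of finite codimension, since $B_{\geq n}V_s=0$ for $s\in F$. These ideals form a countable basis of neighbourhoods of $0$ for the product topology, and $A_Z$ is pseudocompact.

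Let $C_Z$ be the coalgebra with $C_Z^*=A_Z$. It has countably infinite dimension. It is pointed, because $A_Z$ modulo its radical is $\KK\times S_Z\times\KK$. For $F\subseteq Z$, forgetting the components outside $F$ is a continuous surjection of algebras $A_Z\rightarrow A_F$. In particular, every $C_Z$ is a subcoalgebra of $C_\St$.

\begin{theorem}\label{t.main}
Let $Z\subseteq\St$.\\
(i) $C_Z$ has a right torsion Rat functor and is directly coreflexive. If $\KK$ is infinite, it is coreflexive.\\
(ii) $C_Z$ has a left torsion Rat functor if and only if $Z$ contains no infinite chain.
\end{theorem}
\begin{proof}
Write $A=A_Z$. First suppose that $Z$ contains an infinite chain. Proposition \ref{p.chain} gives a nonzero $B$-linear map $h:G_Z\rightarrow N$, with $N$ rational and $h(G_Z^0)=0$. Regard $N$ as a rational left $A$-module through the projection $A\rightarrow B$. Let $I$ be the open ideal of matrices with $\KK$-entry $0$, and define $f:I\rightarrow N$ by applying $h$ to the $G_Z$-entry. In a product
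$$\begin{pmatrix}b&\xi&g\\0&\tau&\eta\\0&0&c\end{pmatrix}
\begin{pmatrix}b'&\xi'&g'\\0&\tau'&\eta'\\0&0&0\end{pmatrix}$$
this entry is $bg'+\xi\eta'$. By (\ref{e.XY}) we have $h(bg'+\xi\eta')=bh(g')$, so $f$ is $A$-linear. It is not continuous, since $h$ is nonzero and vanishes on a dense subspace. By Lemma \ref{l.cont}, $C_Z$ does not have a left torsion Rat functor.

For the positive statements, let $I$ be any open ideal of $A$ and $f:I\rightarrow N$ a homomorphism to a rational module. We treat two cases together:

(a) $f$ is a map of right modules, and $Z$ is arbitrary;

(b) $f$ is a map of left modules, and $Z$ has no infinite chain.

\noindent By Lemma \ref{l.cont}, we have to show that $f$ is continuous.

Let $e_s\in S_Z$ be the idempotent at $s$. For a finite set $F\subseteq Z$, put $Z'=Z\setminus F$. The closed ideal generated by the $e_s$ with $s\in Z'$ is
$$K=S_{Z'}\oplus X_{Z'}\oplus Y_{Z'}\oplus G_{Z'}=\ker(A\rightarrow A_F).$$
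Choose $F$ so large that $K\subseteq I$. By Lemma \ref{l.support}, we may also assume that $f(IK)=0$ in case (a), and that $f(KI)=0$ in case (b). In both cases $f(K^2)=0$. Since $K$ contains the identity element of $S_{Z'}$, it follows from (\ref{e.XY}) that $f$ vanishes on
$$S_{Z'}\oplus X_{Z'}\oplus Y_{Z'}\oplus G_{Z'}^0.$$

We claim that $f(G_{Z'})=0$. In case (a), choose $n$ such that the element $x^n$ of $B$ lies in $I$. Its image in $V(\gamma_s,m_{|s|})$ is nonzero as soon as $m_{|s|}\geq n$, so for all but finitely many $s$. Lemma \ref{l.div} gives $G_{Z'}=x^nG_{Z'}+G_{Z'}^0$, and $x^nG_{Z'}\subseteq IK$. This proves the claim in case (a).

In case (b), let $e\in A$ be the identity element of $B$. Then $f$ restricts to a $B$-linear map from $G_{Z'}$ to the rational $B$-module $eN$, and this map vanishes on $G_{Z'}^0$. As $Z'$ has no infinite chain, it is zero by Proposition \ref{p.chain}.

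Thus $f$ factors through the open ideal $I/K$ of $A_F$. For large $n$, the subspace $B_{\geq n}$ is a two-sided ideal of $A_F$, and it is contained in $I/K$ with finite codimension. It is generated by the finitely many words of length $n$, both as a left and as a right ideal. So $I/K$ is finitely generated on each side, and $f$ is continuous by (P1). This proves (ii) and the first assertion of (i).

In particular, finite dimensional rational right modules are closed under extensions. By duality so are the left ones, and $C_Z$ is directly coreflexive. If $\KK$ is infinite, the coradical of $C_Z$, which is spanned by countably many grouplike elements, is coreflexive \cite[Section 3.7]{HR}. Then $C_Z$ is coreflexive by \cite[Proposition 2.1]{I1}.
\end{proof}

\begin{remark}
The noetherian hypothesis in Theorem \ref{t.top} cannot be omitted. Let $Z$ be an infinite antichain, so that $C_Z$ has a left torsion Rat functor. Let $K=\ker(A_Z\rightarrow A_\emptyset)$, which is orthogonal to an almost connected subcoalgebra, and let $I$ be the ideal of matrices with $\KK$-entry $0$. Then $KI\cap G_Z=G_Z^0$. This subspace is dense in $G_Z$, and it is proper by (\ref{e.rho}). So $KI$ is not closed.
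\end{remark}

\section{The complexity of having a torsion rational functor}

In this section $\KK$ is countable, possibly finite. We use the terminology of \cite{K}. A coalgebra structure on the vector space with basis $c_0,c_1,\dots$ is given by the sequence $(\Delta(c_n),\varepsilon(c_n))_{n\in\NN}$, whose terms lie in a fixed countable set. The coalgebra axioms are closed conditions in the product of the discrete topologies. So these structures form a Polish space ${\rm Coalg}(\KK)$. Recall that a subset of a Polish space is \emph{analytic} if it is the projection of a Borel subset of its product with another Polish space. Every Borel set is analytic.

\begin{theorem}\label{t.borel}
There is no analytic set $\mathcal A\subseteq{\rm Coalg}(\KK)$ such that a pointed, directly coreflexive $C\in{\rm Coalg}(\KK)$ belongs to $\mathcal A$ exactly when it has a left torsion Rat functor. In particular, the set of coalgebras with a left torsion Rat functor is neither Borel nor analytic.
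\end{theorem}
\begin{proof}
As a topological vector space, $A_\St$ is the product of $B$, of $\KK$, and of one finite dimensional space for each string. Taking the words in $B$ and bases of the other factors, we get a dual basis of $C_\St$, which we enumerate. The subcoalgebra $C_Z$ is spanned by the basis vectors which are not attached to a string outside $Z$. There are always infinitely many of these, and listing them in increasing order makes $C_Z$ a point of ${\rm Coalg}(\KK)$. Each of its coordinates is determined by whether finitely many strings belong to $Z$. Hence $Z\mapsto C_Z$ is continuous on $\{0,1\}^\St$.

Encode a finite sequence $(n_1,\dots,n_j)$ of natural numbers by the string $0^{n_1}1\cdots0^{n_j}1$. This encoding preserves and reflects initial segments. For a tree $T$ on $\NN$, let $Z(T)$ be the set of codes of its nodes. The map $T\mapsto Z(T)$ is continuous, and $Z(T)$ contains an infinite chain if and only if $T$ has an infinite branch.

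By Theorem \ref{t.main}, the inverse image of $\mathcal A$ under the continuous map $T\mapsto C_{Z(T)}$ would be the set of well-founded trees. That set is complete coanalytic \cite[Theorem 27.1]{K}, so it is not analytic. But continuous inverse images of analytic sets are analytic.
\end{proof}

By a \emph{countable condition} on $C$ we mean a sentence of the infinitary logic $L_{\omega_1\omega}$ in the language of coalgebras. It is built from equations involving $\Delta$, $\varepsilon$ and finitely many elements of $C$ by negations, countable conjunctions and quantifiers over $C$. This allows one to quantify over finite dimensional subcoalgebras, over finite dimensional comodules, and over maps between them.

\begin{corollary}
No countable condition characterizes the coalgebras of countable dimension over $\KK$ which have a left torsion Rat functor. This remains true if the condition may be preceded by existential quantifiers over countably many elements of $C^*$ and subspaces of $C$.
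\end{corollary}
\begin{proof}
Since $C$ is a countable set, a countable condition defines a Borel set, by induction on its construction. Sequences of elements of $C^*=\KK^\NN$ and of subspaces of $C$ form a Polish space, so the additional quantifiers produce an analytic set.
\end{proof}

Over a finite field the topological conditions behave in the opposite way. Let $D,W$ be subcoalgebras of $C$, and let $U$ be a finite dimensional subcoalgebra. Denote by $r_U(D,W)$ the least $r$ such that each element of the ideal $(D\cap U)^\perp(W\cap U)^\perp$ of $U^*$ is a sum of $r$ products $ab$, with $a\in(D\cap U)^\perp$ and $b\in(W\cap U)^\perp$. The proof below is the usual one for closed verbal subgroups of profinite groups.

\begin{proposition}\label{p.width}
Let $\KK$ be finite. Then $D^\perp W^\perp$ is closed if and only if $\sup_Ur_U(D,W)<\infty$. Consequently, the directly coreflexive coalgebras form a Borel subset of ${\rm Coalg}(\KK)$. So do the locally finite coalgebras satisfying condition (ii) of Theorem \ref{t.top}.
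\end{proposition}
\begin{proof}
Let $P_r$ be the set of sums of $r$ products $ab$ with $a\in D^\perp$ and $b\in W^\perp$. It is compact, since $C^*$ is. The restriction $C^*\rightarrow U^*$ maps $D^\perp$ onto $(D\cap U)^\perp$, and likewise for $W$. So $r_U(D,W)\leq r$ for all $U$ if and only if $P_r$ is dense in $D^\perp W^\perp$. In that case $D^\perp W^\perp=P_r$ is closed.

Conversely, suppose that $D^\perp W^\perp=\bigcup_rP_r$ is closed, hence a compact group. By Baire's theorem some $P_r$ has nonempty interior in it. Finitely many translates of $P_r$ then cover the group, so it equals $P_{r'}$ for some $r'$.

For the last statements, recall that $C$ is directly coreflexive if and only if it is locally finite and $V^\perp W^\perp$ is closed for all finite dimensional subcoalgebras $V,W$ \cite[Section 1]{I1}. Local finiteness says that $\dim((V\wedge W)\cap U)$ is bounded in $U$, for all such $V,W$. Also, $C_F\cap U$ is the largest subcoalgebra of $U$ whose simple subcoalgebras belong to $F$, so it is determined by $U$ and $F$. Thus all the conditions are obtained from conditions on finitely many coordinates by quantifiers over countable sets.
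\end{proof}

{\bf Closing Remarks.} Theorem \ref{t.borel} does not conflict with the characterization in \cite[Theorem 3.7]{I1}, whose $\Ext$ condition refers to arbitrary linear maps on uncountable spaces. It shows that a general criterion must be at least as complicated as well-foundedness. We have proved only this lower bound, and have not determined the exact complexity. Our examples are also not Hopf algebras. This leaves two questions.

\vspace{.3cm}

{\bf Question 1.} Over a countable field, is the set of coalgebras in ${\rm Coalg}(\KK)$ with a left torsion Rat functor coanalytic?

\vspace{.3cm}

{\bf Question 2.} Are the three assertions of Theorem \ref{t.top} equivalent for the coordinate algebra of every affine group scheme which is locally finite as a coalgebra?

\end{document}
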